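\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{stmaryrd}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks[4]

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{assump}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\sym}{\mathrm{sym}}
\newcommand{\skw}{\mathrm{skw}}
\newcommand{\osc}[1]{\llbracket #1\rrbracket}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\dv}{div}
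\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title{Weak solutions for geodynamical two-phase flows without stress diffusion:\\
Removing the energy defect and the regularity weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
For a Cahn--Hilliard model of two viscoelastoplastic fluids in three dimensions, Cheng, Lasarzik and Thomas [arXiv:2601.08625] constructed energy-variational solutions in the absence of stress diffusion. These solutions involve an auxiliary energy, which may exceed the physical one, and they satisfy the stress law up to the difference of the two energies times a regularity weight. We prove that the model has global weak solutions for data of finite energy. They are energy-variational solutions with zero weight whose auxiliary energy equals the physical energy. The result covers logarithmic and double-obstacle potentials, unmatched densities, and phase-dependent viscosity and mobility. The plastic potential may be any convex function of the stress that is minimal at zero. It may also depend on position and phase, subject to a continuity and integrability condition that admits phase-dependent yield stresses. For the potentials used in geodynamics, the stress law holds in the sense of distributions with a pointwise selection of the subdifferential. We also obtain weak solutions for mobilities that vanish in the pure phases.

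\paragraph{MSC2020:} primary 35D30, 35Q35, 35Q86, 76A10; secondary 34A60, 35M86, 76T99.

\section{Introduction}
We consider an incompressible mixture of two viscoelastoplastic fluids that are separated by a diffuse interface. Its velocity $v$, pressure $p$, symmetric and trace-free internal stress $S$, phase field $\varphi$ and chemical potential $\mu$ satisfy
\begin{subequations}\label{sys}
\begin{align}
\partial_t(\rho v)+\dv\big(v\otimes(\rho v+J)\big)-\dv\big(\eta(\varphi)S+2\nu(\varphi)Dv\big)+\nabla p&=f-\dv(\nabla\varphi\otimes\nabla\varphi),\\
\dv v&=0,\\
\partial_tS+v\cdot\nabla S+[S,(\nabla v)_\skw]+\partial P(x,\varphi,S)&\ni\eta(\varphi)Dv,\label{sys:S}\\
\partial_t\varphi+v\cdot\nabla\varphi&=\dv(m(\varphi)\nabla\mu),\\
-\Delta\varphi+\partial W(\varphi)&\ni\mu
\end{align}
in $\Omega\times(0,T)$, where $\Omega\subset\R^3$ is bounded and $T\in(0,\infty]$, together with
\begin{equation}
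v=0,\quad \vec n\cdot\nabla\varphi=\vec n\cdot\nabla\mu=0\ \text{ on }\partial\Omega\times(0,T),\qquad (v,S,\varphi)|_{t=0}=(v_0,S_0,\varphi_0).
\end{equation}
\end{subequations}
Here $Dv=(\nabla v)_\sym$ and $[S,A]=SA-AS$, so that the first three terms of \eqref{sys:S} form the Zaremba--Jaumann rate. The density and the diffusive mass flux are
\[
\rho=\rho(\varphi)=\tfrac{\rho_1+\rho_2}{2}+\rho'\varphi,\qquad J=-\rho'm(\varphi)\nabla\mu,\qquad \rho':=\tfrac{\rho_2-\rho_1}{2}.
\]
The interfacial thickness plays no role and is set to one. The potential $W$ confines $\varphi$ to $[-1,1]$ and is typically of logarithmic or double-obstacle type. The plastic potential $P$ is convex in $S$. The geodynamical prototype is
\begin{equation}\label{proto}
P(\varphi,S)=\tfrac12a(\varphi)|S|^2+b(\varphi)|S|\quad\text{if }|S|\le\sigma_{\rm yield},\qquad P(\varphi,S)=\infty\quad\text{otherwise},
\end{equation}
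with continuous $a,b\ge0$. The energy of the system is
\[
\E(v,S,\varphi)=\E_0(v,\varphi)+\int_\Omega\tfrac12|S|^2\dd x,\qquad
\E_0(v,\varphi)=\int_\Omega\tfrac12\rho(\varphi)|v|^2+\tfrac12|\nabla\varphi|^2+W(\varphi)\dd x .
\]

The single-phase rheology goes back to Moresi, Dufour and M\"uhlhaus \cite{MDM}. The obstacle to an existence theory is the commutator in \eqref{sys:S}, since the energy estimate yields only weak $L^2$-convergence of both factors. Eiter, Hopf and Mielke \cite{EHM} therefore added a stress diffusion $-\gamma\Delta S$ with $\gamma>0$. For $\gamma=0$, Eiter, Hopf and Lasarzik \cite{EHL} obtained solutions that are defined through a relative energy inequality; see \cite{Eit} for a slightly compressible variant. The two-phase system was introduced by Cheng, Lasarzik and Thomas \cite{CLT1}, who found weak solutions for $\gamma>0$ and dissipative solutions for $\gamma=0$.

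The strongest earlier result on \eqref{sys} known to us is due to the same authors \cite[Theorems 4.4 and 5.5]{CLT2}. They construct energy-variational solutions. These carry an additional unknown $E\ge\E(v,S,\varphi)$ and satisfy a variational inequality with the error term
\begin{equation}\label{error}
\mathcal K(\tilde S)\big(E-\E(v,S,\varphi)\big),\qquad \mathcal K(\tilde S)=C\|\tilde S\|_{L^\infty}^2,
\end{equation}
where $\tilde S$ is the test function for \eqref{sys:S}. In a related morphoelastic model, the same commutator has recently led to solutions with a defect in the equation \cite{BCMS}.

In this paper we show that neither $E$ nor $\mathcal K$ is needed. Our main result, Theorem~\ref{thm:main}, provides global weak solutions of \eqref{sys}. They satisfy the inequality of \cite{CLT2} with
\[
\mathcal K\equiv0\qquad\text{and}\qquad E=\E(v,S,\varphi),
\]
and neither choice can be improved. The stress is strongly continuous in time with values in $L^2$, and it solves \eqref{sys:S} along almost every particle path. For the potential \eqref{proto} with constant yield stress, \eqref{sys:S} holds in the sense of distributions with a square-integrable selection of $\partial P$. The theorem appears to be new for the single-phase model as well, see Remark~\ref{rem:single}. In Theorem~\ref{thm:deg} we treat mobilities that vanish in the pure phases, a case that is discussed in \cite[Remark 3.5]{CLT2} but excluded from the theorems there.

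Our hypothesis on $P$ differs from that of \cite{CLT2}. It admits a phase-dependent yield stress, which \cite{CLT2} does not. It contains all potentials of \cite{CLT2} that have a fixed effective domain and an integrable bound in $x$. It does not contain, for instance, potentials whose effective domain is merely measurable in $x$. Remark~\ref{rem:P} gives the details.

The proof follows the principle by which Lions and Masmoudi \cite{LM} solved the corotational Oldroyd model with constant coefficients and linear relaxation. The momentum balance bounds the oscillations of $\nabla v$ by those of $S$, and the stress law propagates the absence of oscillations. Masmoudi \cite{Mas} and Bul\'\i\v cek, Los and M\'alek \cite{BLM} developed this principle for Giesekus fluids, and we take from them the idea of separating oscillations from concentrations. System \eqref{sys} poses three further problems.
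\begin{itemize}
\item The relaxation is multivalued and depends on $\varphi$. We prove that $\varphi$ is continuous along almost every trajectory of the DiPerna--Lions flow \cite{DL}, and we solve \eqref{sys:S} on each trajectory with tools from the theory of sweeping processes and Skorokhod problems \cite{MM,Cep}.
\item Density and viscosity vary, and the flux $v\otimes J$ is not known to be compact or bounded in $L^2$. We apply a constant-coefficient estimate to $\rho(v-c)$ for countably many constant vectors $c$ and then choose $c$ pointwise. This removes $J$ from the estimate.
\item Concentrations of $|S|^2$ could still produce an energy defect. We exclude them by showing that $J$ is more regular on an open set of times of full measure, and that anomalous dissipation has no absolutely continuous part there.
\end{itemize}

Section~\ref{sec:prelim} contains the assumptions and some tools. In Section~\ref{sec:weak} we solve the stress law, define weak solutions and compare them with energy-variational solutions. In Section~\ref{sec:ret} we solve, by time discretization, a system in which the stress acts on the fluid with a delay. Section~\ref{sec:limit} removes the delay and treats degenerate mobilities.

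\section{Notation, assumptions and preliminaries}\label{sec:prelim}
\subsection{Notation}
Let $\M$ be the space of symmetric trace-free $3\times3$-matrices with the Frobenius product. We use the conventions $(\nabla v)_{ij}=\partial_jv_i$ and $(\dv A)_i=\sum_j\partial_jA_{ij}$. For $z\in\M$ and skew-symmetric $A$,
\begin{equation}\label{comm}
[z,A]\in\M,\qquad [z,A]:z=0,\qquad |[z,A]|\le2|z||A| .
\end{equation}
We write $Q=\Omega\times(0,T)$, $V=\{v\in H^1_0(\Omega)^3:\dv v=0\}$ and $H^2_{\vec n}=\{\psi\in H^2(\Omega):\vec n\cdot\nabla\psi|_{\partial\Omega}=0\}$. The symbol $C^\infty_{0,\dv}$ denotes smooth solenoidal fields with compact support. The norms of $L^2(\Omega)$, $L^p(\Omega)$ and $H^1(\Omega)'$ are $\|\cdot\|$, $\|\cdot\|_p$ and $\|\cdot\|_*$, and $\psi_\Omega$ is the mean value of $\psi$. Recall that $2\|Dv\|^2=\|\nabla v\|^2$ on $V$. Lebesgue measure is often omitted from integrals. A statement holds \emph{for a.e.\ $s<t$} if it holds for all $s<t$ in a set of full measure.

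\subsection{Assumptions}
The first three assumptions follow from those of \cite{CLT2}.

\begin{assump}[on the domain, the data and the coefficients]\label{A:data}
The set $\Omega\subset\R^3$ is a bounded $C^2$-domain and $\rho_1,\rho_2>0$. The functions $\nu,\eta\in C([-1,1])$ satisfy $\nu\ge\nu_1>0$ and $0\le\eta\le\eta_2$. Moreover, $v_0\in L^2(\Omega)^3$ is solenoidal, $S_0\in L^2(\Omega;\M)$, $f\in L^2_{\rm loc}([0,T);H^{-1}(\Omega)^3)$, and $\varphi_0\in H^1(\Omega)$ satisfies $|\varphi_0|\le1$ and $|(\varphi_0)_\Omega|<1$.
\end{assump}

\begin{assump}[on the mobility]\label{A:m}
We have $m\in C^1([-1,1])$ and $0<m_1\le m\le m_2$.
\end{assump}

\begin{assump}[on the phase-field potential]\label{A:W}
The function $W$ is real-valued and continuous on $[-1,1]$ and equals $+\infty$ elsewhere. For some $\kappa\ge0$, the function $W_\kappa(y)=W(y)+\frac\kappa2y^2$ is convex. We set $\partial W(y)=\partial W_\kappa(y)-\kappa y$.
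\end{assump}

This includes $W=W_{\rm dw}+W_{\rm sing}$, where $W_{\rm dw}\in C^2(\R)$ and $W_{\rm sing}$ is a logarithmic potential or the indicator function $I_{[-1,1]}$.

\begin{assump}[on the plastic potential]\label{A:P}
The Borel function $P:\bar\Omega\times[-1,1]\times\M\to[0,\infty]$ is lower semicontinuous in $(y,z)$ and convex in $z$, and $P(x,y,0)=0$. Let $Z(x,y)$ be the closure of $\{z:P(x,y,z)<\infty\}$.
\begin{itemize}
\item[(P1)] All sets $Z(x,y)$ span the same subspace $L\subseteq\M$, and $(x,y,z)\mapsto\dist(z,Z(x,y))$ is continuous.
\item[(P2)] Let $U$ be the set of $(x,y,z)$ such that $z$ is interior to $Z(x,y)$ relative to $L$. Each point of $U$ has a compact neighbourhood $N\times N'\subseteq U$ in $\bar\Omega\times([-1,1]\times L)$ such that $P\in L^1(N;C(N'))$.
\end{itemize}
We write $\mathcal P(\varphi;S)=\int_\Omega P(x,\varphi,S)\dd x$.
\end{assump}

\begin{remark}\label{rem:P}
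Conditions (P1) and (P2) hold in each of the following cases.
\begin{enumerate}
\item The potential does not depend on $(x,y)$. No growth, coercivity or isotropy is required.
\item As in \cite[Assumption 2.2]{CLT2}, $P$ is continuous in $y$. In addition, its effective domain does not depend on $(x,y)$, and $\max_yP(\cdot,y,z)\in L^1(\Omega)$ for each $z$ in this domain. The last condition is automatic if $P$ does not depend on $x$. To verify (P2), enclose $z$ in a simplex with vertices in the domain and use that bounded convex functions are locally Lipschitz.
\item The potential is \eqref{proto} with a continuous yield stress $\sigma_{\rm yield}(x,\varphi)>0$.
\end{enumerate}
The hypothesis of \cite{CLT2} also allows effective domains that jump in $x$ or change their dimension, and potentials that are not integrable in $x$. We do not know whether weak solutions exist for those.
\end{remark}

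Up to the last step of the proof of Theorem~\ref{thm:main}, we assume that $T<\infty$ and $f\in L^2(0,T;H^{-1})$.

\subsection{Preliminaries}
Extend $v\in L^2(0,T;V)$ by zero. By \cite{DL}, see also \cite{CDL}, it has a flow $X$, unique up to null sets, with the following properties. For a.e.\ $a\in\Omega$, the curve $X(a,\cdot)$ in $\bar\Omega$ is absolutely continuous and solves $\partial_tX=v(X,t)$, $X(a,0)=a$. Each $X(\cdot,t)$ is, up to null sets, a measure-preserving bijection of $\Omega$, and the inverse is jointly measurable. For a function $g$ on $Q$ we put $(g\circ X)(a,t)=g(X(a,t),t)$.

\begin{lem}[Stability of flows]\label{lem:flow}
Let $v_n,v\in L^2(0,T;V)$ have flows $X_n,X$, and let $v_n\to v$ in $L^2(Q)$.
\begin{itemize}
\item[(a)] $\sup_t|X_n-X|\to0$ in measure on $\Omega$.
\item[(b)] If $g\in L^p(Q;Y)$, where $p<\infty$ and $Y$ is a separable Banach space, then $g\circ X_n\to g\circ X$ in $L^p(Q;Y)$.
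\item[(c)] If $g_n\wto g$ in $L^1(Q)$, then $g_n\circ X_n\wto g\circ X$ in $L^1(Q)$.
\end{itemize}
\end{lem}
\begin{proof}
Part (a) is the argument of \cite{CDL}. Off a null set, $|v(x,t)-v(x',t)|\le C|x-x'|(H(x,t)+H(x',t))$, where $H$ is the spatial maximal function of $|\nabla v|$. With $\delta_n=\|v_n-v\|_{L^1(Q)}+1/n$, differentiation in time therefore gives
\[
\int_\Omega\sup_t\log\big(1+|X_n-X|/\delta_n\big)\dd a\le1+C\|\nabla v\|_{L^2(Q)} .
\]
Part (b) follows for continuous $g$, and then by density, since the compositions are isometries. For (c), write a bounded test function as $\psi\circ X$. Then
\[
\int_Q(g_n\circ X_n)(\psi\circ X)=\int_Qg_n\psi+\int_Q(g_n\circ X_n)(\psi\circ X-\psi\circ X_n),
\]
and the last term tends to zero by (b) and the equi-integrability of $(g_n)$.
\end{proof}

Let a bounded sequence $(g_n)$ in $L^1(Q;\R^d)$ generate the Young measure $(\lambda_{x,t})$, see \cite{Ped}. We measure its oscillations by
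\[
\osc{g_n}(x,t):=\Big(\int_{\R^d}|\zeta|^2\dd\lambda_{x,t}(\zeta)\Big)^{1/2}.
\]
This function depends on the whole sequence and not on $n$. It vanishes a.e.\ if and only if $g_n\to0$ in measure. For sequences that generate a joint Young measure, it obeys the triangle inequality pointwise.

\begin{lem}\label{lem:young}
The function $\osc{g_n}$ has the following properties.
\begin{itemize}
\item[(a)] It is unchanged if a sequence tending to zero in measure is added to $(g_n)$. For measurable $\Theta\subseteq Q$ we have $\int_\Theta\osc{g_n}^2\le\liminf_n\int_\Theta|g_n|^2$.
\item[(b)] If $g_n\wto g$ in $L^2(Q)$, then $\osc{g_n-g}\le\osc{g_n-\tilde g}$ for every $\tilde g\in L^2(Q)$.
\item[(c)] If $(g_n)$ is bounded in $L^2(Q)$, there are $A_n$ such that $g_n-A_n\to0$ in $L^p(Q)$ for all $p<2$ and $|A_n|^2\wto\osc{g_n}^2$ in $L^1(Q)$.
\item[(d)] In the situation of Lemma~\ref{lem:flow}, $\osc{g_n\circ X_n}=\osc{g_n}\circ X$. A shift of $g_n$ in time by $h_n\to0$ does not change the Young measure.
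\end{itemize}
\end{lem}
\begin{proof}
Part (a) is standard \cite{Ped}, and (b) holds because $g(x,t)$ is the barycentre of $\lambda_{x,t}$. Part (c) is the truncation argument of \cite{FMP}. Let $A_n$ be the radial truncation of $g_n$ at height $k_n$, where $k_n\to\infty$ so slowly that $\int_Q|A_n|^2\to\int_Q\osc{g_n}^2$. Applying (a) on a set and on its complement, we obtain the same convergence on every measurable set. For (d), consider $\psi(g_n)$ with $\psi\in C_0(\R^d)$. Apply Lemma~\ref{lem:flow}(c) for the first claim, and test with continuous functions for the second.
\end{proof}

The next two lemmas are variants of standard tools, cf.\ \cite{Bre,ADG1}.

\begin{lem}\label{lem:ell}
Let $g\in H^1(\Omega)$, and let $\varphi$ minimize $\int_\Omega\frac12|\nabla\psi|^2+W_\kappa(\psi)-g\psi$ over $H^1(\Omega)$. Assume that $\varphi_\Omega=(\varphi_0)_\Omega$. Then $\varphi\in H^2_{\vec n}$, the function $\beta:=g+\Delta\varphi$ lies in $\partial W_\kappa(\varphi)$ a.e., and
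\begin{equation}\label{ell}
\|\varphi\|_{W^{2,6}}+\|\beta\|_6+\|g\|_{H^1}\le C(1+\|\nabla g\|),\qquad \int_\Omega\beta\,w\cdot\nabla\varphi=0\quad\text{for all }w\in V.
\end{equation}
\end{lem}
\begin{proof}
Let $\beta_\lambda$ be the Yosida approximation of $\partial W_\kappa$, and let $\varphi_\lambda\in H^2_{\vec n}$ solve $\varphi_\lambda-\Delta\varphi_\lambda+\beta_\lambda(\varphi_\lambda)=g+\varphi$. The numbers $\beta_\lambda(0)$ are bounded. Testing with $(\beta_\lambda(\varphi_\lambda)-\beta_\lambda(0))^5$ and using elliptic regularity \cite{Gri}, we find
\[
\|\beta_\lambda(\varphi_\lambda)\|_6+\|\varphi_\lambda\|_{W^{2,6}}\le C(1+\|g\|_6).
\]
Every limit of $\varphi_\lambda$ minimizes the given functional plus $\frac12\|\psi-\varphi\|^2$, and so equals $\varphi$. Both the bound and the identity $\int_\Omega\beta_\lambda(\varphi_\lambda)w\cdot\nabla\varphi_\lambda=0$ pass to the limit. Finally, convexity gives $\beta(\varphi-\varphi_\Omega)\ge(1-|\varphi_\Omega|)|\beta|-C$, while $\int_\Omega\beta(\varphi-\varphi_\Omega)\le\int_\Omega g(\varphi-\varphi_\Omega)\le C\|\nabla g\|$. This bounds $g_\Omega=\beta_\Omega$.
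\end{proof}

If $\varphi\in H^2_{\vec n}$ has mean $(\varphi_0)_\Omega$, $\mu\in H^1(\Omega)$ and $\mu+\Delta\varphi\in\partial W(\varphi)$, the lemma applies with $g=\mu+\kappa\varphi$. Integration by parts then gives
\begin{equation}\label{kort}
\int_\Omega\mu\,w\cdot\nabla\varphi=\int_\Omega\nabla\varphi\otimes\nabla\varphi:\nabla w\qquad\text{for all }w\in V.
\end{equation}

\begin{lem}\label{lem:AL}
Let $(v_n)$ be bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;V)$, and let $(\varphi_n)$ be bounded in $L^\infty(0,T;H^1)\cap L^2(0,T;H^2)\cap BV(0,T;(H^1)')$ with $|\varphi_n|\le1$. Suppose that, for each $w$ in a dense subset of $V$, the variation of $t\mapsto\int_\Omega\rho(\varphi_n)v_n\cdot w$ stays bounded as $n\to\infty$. Then a subsequence converges weakly to some $(v,\varphi)$ and satisfies
\begin{equation}\label{strong}
(v_n,\nabla\varphi_n)\to(v,\nabla\varphi)\text{ in }L^3(Q),\quad\varphi_n\to\varphi\text{ a.e.},\quad\E_0(v_n,\varphi_n)\to\E_0(v,\varphi)\text{ a.e.\ in }(0,T).
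\end{equation}
\end{lem}
\begin{proof}
By \cite{Sim}, $(\varphi_n)$ is relatively compact in $L^1(0,T;H^1)$, hence in $L^2(0,T;H^1)$. Thus $\rho(\varphi_n)v_n\wto\rho(\varphi)v$ along a subsequence. By Helly's theorem, the pairings with the given fields $w$ converge in $L^2(0,T)$. As $V$ embeds compactly into $L^2$, it follows that $\rho(\varphi_n)v_n\to\rho(\varphi)v$ in $L^2(0,T;V')$. Hence $\int_Q\rho(\varphi_n)|v_n|^2\to\int_Q\rho(\varphi)|v|^2$, and $v_n\to v$ in $L^2(Q)$. Since $v_n$ and $\nabla\varphi_n$ are bounded in $L^{10/3}(Q)$, the claim follows.
\end{proof}

\section{Weak solutions}\label{sec:weak}
We first solve \eqref{sys:S} along a single particle path. This allows us to regard $S$ as a function of $(v,\varphi)$.

\subsection{The stress law along a path}
Fix countably many sets $N_i\times N_i'$ as in (P2) whose relative interiors cover $U$. Define $P_i\in L^1(\Omega;C(N_i'))$ by $P_i(x)=P(x,\cdot,\cdot)|_{N_i'}$ for $x\in N_i$ and $P_i(x)=0$ otherwise.

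A \emph{path} is a continuous map $\pi=(x,y):[0,T]\to\bar\Omega\times[-1,1]$ such that $P_i(x(\cdot))\in L^1(0,T;C(N_i'))$ for all $i$. We write $\pi_n\to\pi$ if $\pi_n(0)=\pi(0)$, the maps converge uniformly, and $P_i(x_n(\cdot))\to P_i(x(\cdot))$ in $L^1(0,T;C(N_i'))$ for all $i$. Given $\pi$, we abbreviate $\pp(t,z)=P(\pi(t),z)$ and $Z(t)=Z(\pi(t))$, and we often suppress $t$.

\begin{defi}[Solution along a path]\label{def:path}
Let $\pi$ be a path, let $u_0\in Z(0)$, and let $G\in L^1(0,T;\R^{3\times3})$ be trace-free. A continuous function $u:[0,T]\to\M$ of bounded variation with $u(0)=u_0$ solves
\begin{equation}\label{ode}
\dot u+[u,G_\skw]+\partial\pp(t,u)\ni\eta(y)G_\sym
\end{equation}
if the function $\Xi(t):=u_0-u(t)+\int_0^t\big(\eta(y)G_\sym-[u,G_\skw]\big)$ satisfies
\begin{equation}\label{skor}
\int_s^t(z-u):\mathrm d\Xi+\int_s^t\pp(u)\le\int_s^t\pp(z)\qquad\text{for all }s<t\text{ and }z\in C([s,t];\M).
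\end{equation}
\end{defi}

This is the formulation of the multivalued Skorokhod problem \cite{Cep}. The interior-ball estimate in Step~3 below is classical for sweeping processes \cite{MM}. We give a full proof, because $\pp$ is only measurable in time.

\begin{lem}\label{lem:ode}
Problem \eqref{ode} has a unique solution $u=\mathcal U(\pi,G,u_0)$. With $R:=|u_0|+\eta_2\int_0^T|G|$ and $u':=\mathcal U(\pi,G',u_0)$, we have
\begin{equation}\label{lip}
|u(t)|\le|u_0|+\eta_2\int_0^t|G|,\qquad |u'(t)-u(t)|\le(\eta_2+2R)\int_0^t|G'-G| .
\end{equation}
If $\pi_n\to\pi$, then $\mathcal U(\pi_n,G,u_0)\to u$ uniformly.
\end{lem}
\begin{proof}
\textbf{Step 1: Estimates and uniqueness.}
We use the following fact \cite[Lemme A.5]{Bre}. If $\psi\ge0$ is continuous and $b\ge0$ is integrable, then
\begin{equation}\label{sqrt}
\tfrac12\psi(t)^2\le\tfrac12\psi(s)^2+\int_s^tb\psi\ \text{ for all }t\ge s\quad\Longrightarrow\quad\psi(t)\le\psi(s)+\int_s^tb .
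\end{equation}
The choice $z=0$ in \eqref{skor} shows that $\pp(u)$ is integrable. With the chain rule and \eqref{comm}, it also gives the first estimate. Testing the inequalities for $u$ and $u'$ with each other gives $\int_0^t(u'-u):\mathrm d(\Xi'-\Xi)\ge0$. Since
\[
[u',G'_\skw]-[u,G_\skw]=[u'-u,G'_\skw]+[u,(G'-G)_\skw],
\]
we obtain $\frac12|u'-u|^2(t)\le\int_0^t(\eta_2+2R)|G'-G||u'-u|$. The second estimate and uniqueness follow.

\step{Step 2: Approximation.}
Let $\pi_n\to\pi$ and $0<\lambda_n\to0$. Put $\pp_n(t,z)=P(\pi_n(t),z)$ and
\[
\qq_n(t,z)=\min_{z'\in\M}\Big(\pp_n(t,z')+\frac{|z-z'|^2}{2\lambda_n}\Big).
\]
The set $U_\pi=\{(t,z):(\pi(t),z)\in U\}$ is open in $[0,T]\times L$. We claim that for each compact $\Gamma\subset U_\pi$ there are $k\in L^1(0,T)$ and $\epsilon_n\to0$ in $L^1(0,T)$ such that, for large $n$,
\begin{equation}\label{unif}
\pp(t,z)\le k(t),\qquad|\qq_n(t,z)-\pp(t,z)|\le\epsilon_n(t)\qquad\text{for }(t,z)\in\Gamma .
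\end{equation}
Indeed, by compactness there is a finite family of sets $N_i\times N_i'$ such that, for large $n$ and all $(t,z)\in\Gamma$, one of them contains both $(\pi(t),z)$ and $(\pi_n(t),z)$. This gives $k$. It also bounds $|\pp_n-\pp|$ by a finite sum of the norms of $P_i(x_n(t))-P_i(x(t))$ and of the moduli of continuity of $P_i(x(t))$ evaluated at $\sup|y_n-y|$. The latter tend to zero in $L^1$ by dominated convergence. Thus \eqref{unif} holds with $\pp_n$ in place of $\qq_n$.

Apply this to a compact neighbourhood of $\Gamma$ in $U_\pi$. There $0\le\pp_n\le\bar k_n(t)$, where $(\bar k_n)$ converges in $L^1$. Hence $\pp_n(t,\cdot)$ has subgradients of norm at most $C\bar k_n(t)$ at the points of $\Gamma$. It follows that $0\le\pp_n-\qq_n\le\min\{\bar k_n,C\lambda_n\bar k_n^2\}$ on $\Gamma$. This tends to zero in $L^1$, and \eqref{unif} is proved.

Let $u_n$ solve the Carath\'eodory equation
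\[
\dot u_n+\xi_n=b_n:=\eta(y_n)G_\sym-[u_n,G_\skw],\qquad\xi_n=\nabla_z\qq_n(t,u_n),\qquad u_n(0)=u_0 .
\]
Since $\xi_n:u_n\ge0$, we have $|u_n|\le R$ and $|b_n|\le(\eta_2+2R)|G|$. Moreover, $\xi_n=(u_n-r_n)/\lambda_n$, where the resolvent $r_n(t)$ lies in $Z(\pi_n(t))$ and $|r_n|\le R$.

\step{Step 3: Uniform bounds.}
Variation of constants gives
\[
u_n(t)=e^{-t/\lambda_n}u_0+\int_0^t\lambda_n^{-1}e^{-(t-s)/\lambda_n}r_n(s)\dd s+\int_0^te^{-(t-s)/\lambda_n}b_n(s)\dd s .
\]
The last term tends to zero uniformly. The first two form an average of bounded points of $Z(\pi_n(s))$, with weights that concentrate at $s=t$. By (P1) and the convexity of $\dist(\cdot,Z(t))$,
\begin{equation}\label{dist}
\sup_t\dist(u_n(t),Z(t))\to0 .
\end{equation}
Since $U_\pi$ is open and has nonempty convex sections, a partition of unity yields a smooth $z_*:[0,T]\to L$ and $\delta>0$ such that $z_*(t)+B_{2\delta}\subseteq Z(t)$ for all $t$. Here $B_r$ is the closed ball of radius $r$ in $L$. By \eqref{unif}, $\qq_n\le k_n(t)$ on $z_*(t)+B_\delta$, where $(k_n)$ is bounded in $L^1$.

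Split $z=z^L+z^\perp$ according to $\M=L\oplus L^\perp$. The inequality $\xi_n:(z-u_n)\le\qq_n(z)$ for $z\in z_*+B_\delta$ shows that
\[
\delta|\xi_n^L|\le k_n+\xi_n:(u_n-z_*)=k_n+(b_n-\dot z_*):(u_n-z_*)-\tfrac12\tfrac{\mathrm d}{\mathrm dt}|u_n-z_*|^2 .
\]
Also $\xi_n^\perp=u_n^\perp/\lambda_n$, whence $\frac{\mathrm d}{\mathrm dt}|u_n^\perp|+|\xi_n^\perp|\le|b_n|$. Therefore $\int_0^T|\xi_n|\le C$.

\step{Step 4: Uniform convergence.}
Fix $\theta\in(0,1)$ and put $w_n=(1-\theta)u_n^L+\theta z_*$. For large $n$, \eqref{dist} gives $w_n+B_{\theta\delta}\subseteq Z(t)$ and $|w_n-u_n|\le C\theta$, with $C$ independent of $\theta$. So the graphs of these $w_n$ lie in one compact subset of $U_\pi$, to which we apply \eqref{unif}. Convexity and $0\le\qq_n(u_n^L)\le\qq_n(u_n)$ give
\begin{equation}\label{pw}
\pp(w_n)\le\qq_n(u_n)+\theta k_n+\epsilon_n .
\end{equation}
For large $n$ and $l$ it follows that
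\[
\xi_n:(u_n-u_l)\ge\qq_n(u_n)-\qq_n(w_l)-C\theta|\xi_n|\ge\qq_n(u_n)-\qq_l(u_l)-\epsilon_n-\epsilon_l-\theta k_l-C\theta|\xi_n| .
\]
Add the same inequality with $n$ and $l$ interchanged, and use the equations and \eqref{comm}. This yields $\limsup_{n,l\to\infty}\sup_t|u_n-u_l|^2\le C\theta$. Hence $u_n$ converges uniformly to some $u$. The primitives of $\xi_n$ converge uniformly to the associated $\Xi$, and their variations are bounded.

\step{Step 5: Identification of the limit.}
Let $z$ be continuous with $\int_s^t\pp(z)<\infty$. By (P1), $z(\tau)\in Z(\tau)$ for all $\tau\in[s,t]$, so the graph of $z_\theta=(1-\theta)z+\theta z_*$ is compact in $U_\pi$. We integrate $\xi_n:(z_\theta-u_n)+\qq_n(u_n)\le\qq_n(z_\theta)$ and use \eqref{unif}, \eqref{pw} and Fatou's lemma to get
\[
\int_s^t(z_\theta-u):\mathrm d\Xi+\int_s^t\pp\big((1-\theta)u+\theta z_*\big)\le\int_s^t\pp(z)+C\theta .
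\]
As $\theta\to0$, Fatou's lemma gives \eqref{skor}. The choice $\pi_n=\pi$ proves existence. For general $\pi_n\to\pi$, choose $\lambda_n\le1/n$ so small that $\sup_t|u_n-\mathcal U(\pi_n,G,u_0)|\le1/n$. This proves the last assertion.
\end{proof}

\subsection{The stress operator}
Let $\mathfrak A$ be the set of pairs $(v,\varphi)$ with $|\varphi|\le1$, $\varphi(0)=\varphi_0$ and
\[
v\in L^\infty(0,T;L^2)\cap L^2(0,T;V),\qquad\varphi\in L^\infty(0,T;H^1)\cap L^2(0,T;H^2_{\vec n})\cap H^1(0,T;(H^1)') .
\]
Boundedness in $\mathfrak A$ refers to these norms.

\begin{lem}[The phase field along trajectories]\label{lem:paths}
Let $(v,\varphi)\in\mathfrak A$. For a.e.\ $a\in\Omega$, the map $(X,\varphi\circ X)(a,\cdot)$ agrees a.e.\ with a path $\pi^a$ that starts at $(a,\varphi_0(a))$. If $(v_n,\varphi_n)$ is bounded in $\mathfrak A$ and tends to $(v,\varphi)$ in $L^2(Q)$, then, along a subsequence, $\pi_n^a\to\pi^a$ for a.e.\ $a$.
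\end{lem}
\begin{proof}
Let $\psi^l=(1-4^{-l}\Delta)^{-1}\varphi$, with Neumann boundary conditions. By the spectral theorem,
\[
\|\psi^l-\varphi\|\le4^{-l}\|\Delta\varphi\|,\qquad\|\partial_t\psi^l\|\le C2^l\|\partial_t\varphi\|_*,\qquad\|\psi^l\|_{H^2}\le C2^l\|\varphi\|_{H^1}.
\]
Approximating $\psi^l$ in $H^1(Q)$ by smooth functions, we see that $\psi^l\circ X$ is absolutely continuous in time, with initial value $\psi^l(0)$ and derivative $(\partial_t\psi^l+v\cdot\nabla\psi^l)\circ X$. Since $\|v\cdot\nabla\psi^l\|\le\|v\|_6\|\nabla\psi^l\|_3$, this derivative has norm at most $C2^l$ in $L^2(Q)$. Let $\mathcal C=L^2(\Omega;C([0,T]))$. The inequality
\begin{equation}\label{interp}
\|g\|_{\mathcal C}^2\le T^{-1}\|g\|_{L^2(Q)}^2+2\|g\|_{L^2(Q)}\|\partial_tg\|_{L^2(Q)}
\end{equation}
yields $\|(\psi^{l+1}-\psi^l)\circ X\|_{\mathcal C}\le C2^{-l/2}$. Thus $\varphi\circ X$ belongs to $\mathcal C$, has initial value $\varphi_0$, and lies within $C2^{-l/2}$ of $\psi^l\circ X$.

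For the given sequence these constants are uniform in $n$. For fixed $l$, Lemma~\ref{lem:flow}(b) and \eqref{interp} give $\psi_n^l\circ X_n\to\psi^l\circ X$ in $\mathcal C$. Hence $\varphi_n\circ X_n\to\varphi\circ X$ in $\mathcal C$. Finally, $P_i\circ X_n\to P_i\circ X$ in $L^1(Q;C(N_i'))$ for every $i$, again by Lemma~\ref{lem:flow}(b). Fubini's theorem, Lemma~\ref{lem:flow}(a) and a diagonal argument complete the proof.
\end{proof}

Let $\bar S_0(a)$ be the projection of $S_0(a)$ onto $Z(a,\varphi_0(a))$. For compatible data, in particular if $\mathcal P(\varphi_0;S_0)<\infty$, we have $\bar S_0=S_0$. For $(v,\varphi)\in\mathfrak A$ we define $S=\mathcal S[v,\varphi]$ by
\begin{equation}\label{Sop}
(S\circ X)(a,\cdot)=\mathcal U\big(\pi^a,(\nabla v\circ X)(a,\cdot),\bar S_0(a)\big)\qquad\text{for a.e.\ }a\in\Omega .
\end{equation}
The right-hand side is jointly measurable, being the pointwise limit of the approximations in Lemma~\ref{lem:ode}. By uniqueness, $S|_{[0,t]}$ depends only on $(v,\varphi)|_{[0,t]}$.

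\begin{prop}[Eulerian form of the stress law]\label{prop:S}
The function $S=\mathcal S[v,\varphi]$ belongs to $C([0,T];L^2(\Omega;\M))$ and satisfies $S(0)=\bar S_0$, $\mathcal P(\varphi;S)\in L^1(0,T)$ and
\begin{equation}\label{Sbound}
\|S(t)\|\le\|S_0\|+\eta_2\int_0^t\|\nabla v\| .
\end{equation}
For all $\tilde S\in C^1(\bar Q;\M)$ and all $0\le s<t\le T$,
\begin{multline}\label{EVI}
\int_\Omega\big(\tfrac12|S|^2-S:\tilde S\big)\Big|_s^t+\int_s^t\mathcal P(\varphi;S)-\mathcal P(\varphi;\tilde S)\\
+\int_s^t\!\!\int_\Omega S:(\partial_t\tilde S+v\cdot\nabla\tilde S)-[S,(\nabla v)_\skw]:\tilde S-\eta(\varphi)Dv:(S-\tilde S)\le0 .
\end{multline}
For $s=0$ one may replace $S(0)$ by $S_0$.

Suppose in addition that the effective domain of $P(x,y,\cdot)$ is a fixed closed set $Z$ and that
\begin{equation}\label{Plip}
|P(x,y,z)-P(x,y,z')|\le\ell(1+|z|+|z'|)|z-z'|\qquad\text{for }z,z'\in Z .
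\end{equation}
Then there is $\xi\in L^1(Q;\M)$ with $\xi\in\partial P(x,\varphi,S)$ a.e.\ such that, in the sense of distributions,
\begin{equation}\label{distr}
\partial_tS+\dv(S\otimes v)+[S,(\nabla v)_\skw]+\xi=\eta(\varphi)Dv .
\end{equation}
If $Z$ is bounded, then $\xi\in L^2(Q;\M)$.
\end{prop}
\begin{proof}
Let $u=S\circ X$ and $G=\nabla v\circ X$. Estimate \eqref{lip} gives \eqref{Sbound} and
\begin{equation}\label{R}
|u(a,t)|\le R(a):=|S_0(a)|+\eta_2\int_0^T|G(a,\tau)|\dd\tau,\qquad R\in L^2(\Omega).
\end{equation}
By dominated convergence, $\|S(t)\|$ and $\int_\Omega S(t):\psi=\int_\Omega u(t):\psi(X(t))$ are continuous in $t$ for all $\psi\in C(\bar\Omega;\M)$. So $S$ is strongly continuous.

Insert $z=(\tilde S\circ X)(a,\cdot)$ into \eqref{skor}, apply the chain rule to $\frac12|u|^2-u:z$, and integrate over $a$. For $\tilde S=0$ this shows that $\mathcal P(\varphi;S)$ is integrable, and in general it gives \eqref{EVI}. If $\int_0^t\mathcal P(\varphi;\tilde S)<\infty$, then $z(0)\in Z(a,\varphi_0(a))$ for a.e.\ $a$, by (P1). Hence $|\bar S_0-\tilde S(0)|\le|S_0-\tilde S(0)|$, which allows us to replace $S(0)$ by $S_0$.

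Under \eqref{Plip}, the constant test function $z=u(s)$ and \eqref{sqrt} yield
\[
|u(t)-u(s)|\le\int_s^t(\eta_2+2R)|G|+\ell(1+2R) .
\]
Thus $u$ and $\Xi$ are absolutely continuous in time. Define $\xi$ by $\xi\circ X=\partial_t\Xi$. The last estimate gives the stated integrability; if $Z$ is bounded, $R$ can be replaced by a constant there. Testing \eqref{skor} with a countable dense set of constants in $Z$ shows that $\xi\in\partial P(x,\varphi,S)$ a.e. Multiplying the equation for $u$ by $\tilde S\circ X$, where $\tilde S\in C_0^\infty(Q;\M)$, and integrating gives \eqref{distr}.
\end{proof}

\subsection{Weak solutions and their connection to energy-variational solutions}
Given a stress $\Sigma\in L^2(Q;\M)$ and a flux $j\in L^2(Q)^3$, we write $J=\rho'j$ and
\[
\mathbb F=v\otimes(\rho v+J)+\nabla\varphi\otimes\nabla\varphi-2\nu(\varphi)Dv-\Sigma .
\]

\begin{defi}[Weak solution of system \eqref{sys}]\label{def:weak}
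A triple $(v,\varphi,\mu)$ with $(v,\varphi)\in\mathfrak A$ and $\mu\in L^2(0,T;H^1)$ is a \emph{solution with prescribed stress $\Sigma$} if it has the following properties.
\begin{subequations}
\begin{enumerate}
\item For all $w\in C^\infty_{0,\dv}(\Omega\times[0,T))$,
\begin{equation}\label{MB}
\int_Q\big(\rho v\cdot\partial_tw+\mathbb F:\nabla w\big)+\int_0^T\langle f,w\rangle+\int_\Omega\rho(\varphi_0)v_0\cdot w(0)=0 .
\end{equation}
\item For a.e.\ $t$ and all $\zeta\in H^1(\Omega)$,
\begin{equation}\label{CH1}
\langle\partial_t\varphi,\zeta\rangle=\int_\Omega(\varphi v+j)\cdot\nabla\zeta ,
\end{equation}
and a.e.\ in $Q$,
\begin{equation}\label{CH2}
j=-m(\varphi)\nabla\mu,\qquad\mu+\Delta\varphi\in\partial W(\varphi).
\end{equation}
\item For a.e.\ $s<t$, and for $s=0$ with the value $\E_0(v_0,\varphi_0)$,
\begin{equation}\label{EI}
\E_0(v,\varphi)\Big|_s^t+\int_s^t\mathcal D\le0,\qquad\mathcal D:=\int_\Omega\big(2\nu(\varphi)|Dv|^2+m(\varphi)|\nabla\mu|^2+\Sigma:Dv\big)-\langle f,v\rangle .
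\end{equation}
\end{enumerate}
\end{subequations}
If $\Sigma=\eta(\varphi)S$ with $S=\mathcal S[v,\varphi]$, we call $(v,S,\varphi,\mu)$ a \emph{weak solution} of \eqref{sys}. For general $T$ and $f$ as in Assumption~\ref{A:data}, we require this on $[0,T']$ for every $T'<T$.
\end{defi}

Adding \eqref{EI} and \eqref{EVI} with $\tilde S=0$ shows that a weak solution satisfies
\begin{equation}\label{total}
\E(v,S,\varphi)\Big|_s^t+\int_s^t\!\!\int_\Omega\big(2\nu(\varphi)|Dv|^2+m(\varphi)|\nabla\mu|^2\big)+\int_s^t\mathcal P(\varphi;S)\le\int_s^t\langle f,v\rangle
\end{equation}
for a.e.\ $s<t$ and for $s=0$.

We recall \cite[Definition 3.3]{CLT2} in our notation. An energy-variational solution of type $\mathcal K$ consists of $(v,S,\varphi,\mu)$ in the energy spaces, a selection $\beta\in\partial W(\varphi)$, and a function $E\ge\E(v,S,\varphi)$ of bounded variation. With $\Sigma=\eta(\varphi)S$ and $j=-m(\varphi)\nabla\mu$, it satisfies
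\begin{align}
&\Big(E-\int_\Omega(\rho v\cdot\tilde v+S:\tilde S+\varphi\tilde\varphi)\Big)\Big|_s^t+\int_s^t\mathcal P(\varphi;S)-\mathcal P(\varphi;\tilde S)-\langle f,v-\tilde v\rangle\notag\\
&+\int_s^t\!\!\int_\Omega2\nu|Dv|^2+m|\nabla\mu|^2+\rho v\cdot\partial_t\tilde v+\mathbb F:\nabla\tilde v+\varphi\partial_t\tilde\varphi+(\varphi v+j)\cdot\nabla\tilde\varphi-(\mu+\Delta\varphi-\beta)\tilde\mu\notag\\
&+\int_s^t\!\!\int_\Omega S:(\partial_t\tilde S+v\cdot\nabla\tilde S)+\big(\eta Dv-[S,(\nabla v)_\skw]\big):\tilde S\ \le\ \int_s^t\mathcal K(\tilde v,\tilde S,\tilde\varphi,\tilde\mu)\,(E-\E)\label{EVS}
\end{align}
for a.e.\ $s<t$ and for $s=0$. The test functions are smooth with compact support in $\Omega\times[0,T)$, and $\tilde v$ is solenoidal.

\begin{prop}\label{prop:EVS}
Every weak solution is an energy-variational solution of type $\mathcal K\equiv0$ with $E=\E(v,S,\varphi)$ a.e.\ and $E(0)=\E(v_0,S_0,\varphi_0)$.
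\end{prop}
\begin{proof}
By \eqref{total}, the energy agrees a.e.\ with a function of bounded variation. By \eqref{MB}--\eqref{CH2}, the terms of \eqref{EVS} that contain $\tilde v$, $\tilde\varphi$ or $\tilde\mu$ add up to zero. What remains is the sum of \eqref{EI} and \eqref{EVI}.
\end{proof}

\section{Existence of solutions for system \eqref{sys} with retarded stress}\label{sec:ret}
\subsection{Time discretization}
We adapt the scheme of Abels, Depner and Garcke \cite{ADG1}. Let $T/\tau\in\mathbb N$ and $t_k=k\tau$. Choose finite-dimensional spaces $V_\tau\subset C^\infty_{0,\dv}(\Omega)$ that increase as $\tau\searrow0$ and whose union is dense in $C^\infty_{0,\dv}(\Omega)$ for the $C^1$-norm. For a prescribed stress $\Sigma$, let $f^{k+1}\in H^{-1}$ be the mean of $f+\dv\Sigma$ over $(t_k,t_{k+1})$.

Set $(v^0,\varphi^0)=(v_0,\varphi_0)$. Write $\rho^k,\nu^k,m^k$ for the coefficients evaluated at $\varphi^k$, and put
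\[
d^{k+1}=(\varphi^{k+1}-\varphi^k)/\tau,\qquad J^{k+1}=-\rho'm^k\nabla\mu^{k+1}.
\]
We seek $(v^{k+1},\varphi^{k+1},\mu^{k+1})\in V_\tau\times H^2_{\vec n}\times H^1$ such that, for all $\zeta\in H^1(\Omega)$ and $w\in V_\tau$,
\begin{subequations}\label{disc}
\begin{gather}
\int_\Omega(d^{k+1}+v^{k+1}\cdot\nabla\varphi^k)\zeta+m^k\nabla\mu^{k+1}\cdot\nabla\zeta=0,\label{d1}\\
\mu^{k+1}=-\Delta\varphi^{k+1}+\beta^{k+1}-\kappa\varphi^k,\qquad\beta^{k+1}\in\partial W_\kappa(\varphi^{k+1}),\label{d2}\\
\begin{split}
\int_\Omega\frac{\rho^{k+1}v^{k+1}-\rho^kv^k}{\tau}\cdot w&+\big(2\nu^kDv^{k+1}-v^{k+1}\otimes(\rho^kv^{k+1}+J^{k+1})\big):\nabla w\\
&=\int_\Omega\mu^{k+1}w\cdot\nabla\varphi^k+\langle f^{k+1},w\rangle .
\end{split}\label{d3}
\end{gather}
\end{subequations}

\begin{lem}[Existence of discrete solutions]\label{lem:disc}
Problem \eqref{disc} has a solution. It conserves the mean of $\varphi^k$ and satisfies
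\begin{multline}\label{dE}
\E_0(v^{k+1},\varphi^{k+1})+\tfrac12\|\nabla(\varphi^{k+1}-\varphi^k)\|^2+\tau\int_\Omega2\nu^k|Dv^{k+1}|^2+m^k|\nabla\mu^{k+1}|^2\\
\le\E_0(v^k,\varphi^k)+\tau\langle f^{k+1},v^{k+1}\rangle .
\end{multline}
\end{lem}
\begin{proof}
Let $\mathcal N$ be the inverse of the Neumann operator $-\dv(m^k\nabla\,\cdot)$ on functions of mean zero, and let $\|g\|_{\mathcal N}^2=\int_\Omega g\,\mathcal Ng$. Given $v\in V_\tau$, let $\varphi$ be the unique minimizer of
\begin{equation}\label{min}
\frac1{2\tau}\|\psi-\varphi^k+\tau v\cdot\nabla\varphi^k\|_{\mathcal N}^2+\int_\Omega\tfrac12|\nabla\psi|^2+W_\kappa(\psi)-\kappa\varphi^k\psi
\end{equation}
among all $\psi\in H^1(\Omega)$ with mean $(\varphi_0)_\Omega$. Put $\mu_0=-\tau^{-1}\mathcal N(\varphi-\varphi^k+\tau v\cdot\nabla\varphi^k)$. Under the same constraint, $\varphi$ minimizes the functional of Lemma~\ref{lem:ell} with $g=\mu_0+\kappa\varphi^k$. The minimal value of that functional is a finite convex function of the prescribed mean in $[-1,1]$, so it has a subgradient $c$ at $(\varphi_0)_\Omega$. Replacing $\mu_0$ by $\mu=\mu_0+c$ removes the constraint. By Lemma~\ref{lem:ell}, $(\varphi,\mu)$ solves \eqref{d1} and \eqref{d2}. By the uniform convexity of \eqref{min}, $(\varphi,\mu_0)\in H^1\times H^1$ depends continuously on $v$. The constant $c$ does not enter \eqref{d3}.

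Now evaluate \eqref{d3} at $v^{k+1}=w=v$. By \eqref{d1} with $\zeta=\rho'|v|^2/2$, the time difference and the convective term add up to
\[
\frac1{2\tau}\int_\Omega\rho(\varphi)|v|^2-\rho^k|v^k|^2+\rho^k|v-v^k|^2 .
\]
By \eqref{d1} with $\zeta=\mu$, \eqref{d2} and convexity,
\[
-\tau\int_\Omega\mu\,v\cdot\nabla\varphi^k\ge\int_\Omega\tau m^k|\nabla\mu|^2+\tfrac12|\nabla\varphi|^2-\tfrac12|\nabla\varphi^k|^2+\tfrac12|\nabla(\varphi-\varphi^k)|^2+W(\varphi)-W(\varphi^k).
\]
So the residual of \eqref{d3}, tested with $v$, is positive on a large sphere in $V_\tau$. By Brouwer's theorem the residual has a zero, and there the same computation gives \eqref{dE}.
\end{proof}

Let $v_\tau,\varphi_\tau,\mu_\tau$ take the values $v^k,\varphi^k,\mu^k$ on $(t_{k-1},t_k]$. By \eqref{dE},
\begin{equation}\label{B}
\sup_k\big(\|v^k\|^2+\|\nabla\varphi^k\|^2\big)+\int_0^T\big(1+\|\nabla v_\tau\|^2+\|\nabla\mu_\tau\|^2\big)\le B,
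\end{equation}
where $B$ depends only on the data and on a bound for $\|\Sigma\|_{L^2(Q)}$.

The next lemma is an analogue, for the Cahn--Hilliard part, of Leray's epochs of regularity \cite{Ler}. Its treatment of the convective term is a discrete form of an argument of Abels, Garcke and Giorgini \cite{AGG} for constant mobility.

\begin{lem}[Regularity at most times]\label{lem:reg}
For each $K\in\mathbb N$ there are $N_K\in\mathbb N$ and $C_K>0$, depending only on $K$, $B$ and the data, with the following property. If $\tau<T/(2N_K)$, then $\mu=\mu_\tau$ satisfies
\begin{equation}\label{RK}
|(0,T)\setminus O|\le\frac{2T+3B}{K}\qquad\text{and}\qquad\int_O\|\nabla\mu\|_6^2\le C_K
\end{equation}
for some union $O$ of the intervals $I_i=((i-1)T/N_K,iT/N_K)$, $1\le i\le N_K$.
\end{lem}
\begin{proof}
\textbf{Step 1: A discrete differential inequality.}
For $k\ge1$ let $a_k=\|\nabla\mu^k\|$, $b_k=\|\nabla v^k\|$ and $Y_k=\int_\Omega m^k|\nabla\mu^k|^2$. By \eqref{ell}, \eqref{d1} and \eqref{B},
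\[
\|\varphi^k\|_{W^{2,6}}+\|\beta^k\|_6+\|d^k\|_*\le C(1+a_k).
\]
Thus $e:=v^{k+1}\cdot\nabla\varphi^k$ satisfies $\|e\|_{H^1}\le Cb_{k+1}(1+a_k)$. Test \eqref{d1} with
\[
\mu^{k+1}-\mu^k=-\tau\Delta d^{k+1}+(\beta^{k+1}-\beta^k)-\kappa\tau d^k .
\]
We have $d^{k+1}(\beta^{k+1}-\beta^k)\ge0$. The identity in \eqref{ell}, used at the steps $k$ and $k+1$, gives
\[
\int_\Omega e(\beta^{k+1}-\beta^k)=-\tau\int_\Omega\beta^{k+1}v^{k+1}\cdot\nabla d^{k+1}.
\]
Hence
\[
\frac12\int_\Omega m^k|\nabla\mu^{k+1}|^2-\frac12Y_k+\tau\|\nabla d^{k+1}\|^2\le\tau\int_\Omega(\beta^{k+1}v^{k+1}-\nabla e)\cdot\nabla d^{k+1}+\kappa\tau\|d^k\|_*\|d^{k+1}+e\|_{H^1}.
\]
As $d^{k+1}$ has mean zero, Young's inequality leads to
\begin{equation}\label{star}
\int_\Omega m^k|\nabla\mu^{k+1}|^2+\tau\|\nabla d^{k+1}\|^2\le Y_k+C\tau(1+b_{k+1}^2)(1+a_k^2+a_{k+1}^2).
\end{equation}

\step{Step 2: Short-time bounds.}
Suppose that $Y_k\le\Lambda$ and $C\tau(1+b_{k+1}^2)\le m_1/2$. Then $a_k+a_{k+1}+\|\nabla\varphi^k\|_\infty\le C_\Lambda$ by \eqref{star}. Elliptic regularity for the Neumann problem $m^k\Delta\mu^{k+1}=d^{k+1}+e-\nabla m^k\cdot\nabla\mu^{k+1}$ gives
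\begin{equation}\label{mu6}
\|\nabla\mu^{k+1}\|_6\le C_\Lambda(1+\|\nabla d^{k+1}\|).
\end{equation}
By H\"older's inequality,
\[
\int_\Omega|m^{k+1}-m^k||\nabla\mu^{k+1}|^2\le C\tau\|d^{k+1}\|_6\,a_{k+1}^{3/2}\|\nabla\mu^{k+1}\|_6^{1/2}\le\tfrac\tau2\|\nabla d^{k+1}\|^2+C_\Lambda\tau .
\]
Adding this to \eqref{star}, we obtain $Y_{k+1}+\frac\tau2\|\nabla d^{k+1}\|^2\le Y_k+C_\Lambda\tau(1+b_{k+1}^2)$. By induction and \eqref{mu6}, there is $\delta_\Lambda>0$ such that
\begin{equation}\label{epsreg}
Y_{k_0}\le\Lambda-1,\quad\sum_{k_0<k\le k_1}\tau(1+b_k^2)\le\delta_\Lambda\qquad\Longrightarrow\qquad\sum_{k_0<k\le k_1}\tau\|\nabla\mu^k\|_6^2\le C_\Lambda .
\end{equation}

\step{Step 3: Choice of the intervals.}
Let $\Lambda=2m_2K+1$ and $N_K\ge\max\{K,KT/\delta_\Lambda\}$. Let $O$ be the union of those $I_i$, $1<i<N_K$, for which the integral of $1+\|\nabla v_\tau\|^2+\|\nabla\mu_\tau\|^2$ over $I_{i-1}\cup I_i\cup I_{i+1}$ is at most $KT/N_K$. The first inequality in \eqref{RK} follows from \eqref{B}. For each selected $i$, some step $(t_{k_0-1},t_{k_0}]$ that meets the first half of $I_{i-1}$ has $a_{k_0}^2\le2K$. Then $t_{k_0}\le\inf I_i$, and \eqref{epsreg} applies with the first $k_1$ for which $t_{k_1}\ge\sup I_i$. Summation over $i$ gives the second inequality.
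\end{proof}

For fixed $K$ there are only finitely many possible sets $O$. Hence property \eqref{RK}, with fixed constants, is inherited by weak limits in $L^2(0,T;H^1)$.

\subsection{Existence of solutions with delay $h>0$}
\begin{prop}\label{prop:ret}
Let $T/h\in\mathbb N$. There is a solution $(v,\varphi,\mu)$ with prescribed stress $\Sigma$, where
\begin{equation}\label{delay}
\Sigma(t)=0\ \text{ for }t<h,\qquad\Sigma(t)=\big(\eta(\varphi)\mathcal S[v,\varphi]\big)(t-h)\ \text{ for }t\ge h .
\end{equation}
It is bounded in $\mathfrak A\times L^2(0,T;H^1)$ and satisfies \eqref{RK} for every $K$, with constants independent of $h$.
\end{prop}
\begin{proof}
First let $\Sigma$ be given. By \eqref{B}, \eqref{ell}, \eqref{d1} and \eqref{d3}, Lemma~\ref{lem:AL} applies to $(v_\tau,\varphi_\tau)$. Moreover, $\mu_\tau$ is bounded in $L^2(0,T;H^1)$, the interpolant of $(\beta^k)$ in $L^2(Q)$, and that of $(d^k)$ in $L^2(0,T;(H^1)')$. The second term of \eqref{dE} shows that $\varphi_\tau-\varphi_\tau(\cdot-\tau)\to0$ in $L^2(0,T;H^1)$.

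After summation by parts in time, each product in \eqref{disc} therefore has at most one factor that converges only weakly, and we can let $\tau\to0$ along a subsequence. The inclusion in \eqref{d2} is preserved by maximal monotonicity. With \eqref{kort} and the density of $\bigcup V_\tau$, we obtain \eqref{MB}--\eqref{CH2}. Summing \eqref{dE} and using \eqref{strong} and weak lower semicontinuity gives \eqref{EI}.

To achieve \eqref{delay}, take $h/\tau\in\mathbb N$ and argue by induction. Once $\Sigma$ is known on $(0,ih)$, we solve \eqref{disc} up to time $ih$ and pass to a convergent subsequence. The limit defines $\Sigma$ on $(0,(i+1)h)$ through \eqref{delay}. We then continue the \emph{same} discrete solutions and pass to a further subsequence. After $T/h$ stages we have the desired solution, and it is a limit of discrete solutions on all of $[0,T]$.

By \eqref{Sbound}, $\|\Sigma(t)\|^2\le C+C\int_0^t\|\nabla v\|^2$. By \eqref{EI}, $\int_0^t\|\nabla v\|^2\le C+C\int_0^t\|\Sigma\|^2$. Gronwall's lemma bounds $\Sigma$ in $L^\infty(0,T;L^2)$ independently of $h$. So $B$ in \eqref{B} does not depend on $h$, and the remaining claims follow from the discrete bounds and Lemma~\ref{lem:reg}.
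\end{proof}

\section{Limit passage and existence of weak solutions for system \eqref{sys}}\label{sec:limit}
\subsection{Compactness of the stress}
For $k>0$ consider the operator $\mathcal T_k=\nabla(\partial_t-k\Delta)^{-1}\mathbb P\dv$ on $\R^3\times\R$, where $\mathbb P$ is the Helmholtz projection. It is bounded on $L^p(\R^4)$ for $1<p<\infty$, by maximal regularity for the heat equation and the boundedness of the Riesz transforms. By Plancherel's theorem, its norm on $L^2(\R^4)$ is at most $1/k$. Functions on $Q$ are extended by zero.

\begin{lem}\label{lem:lin}
Let $M_n\to0$ and $\dv M_n\to0$ in $L^{6/5}(Q)$, and let $\nabla M_n\wto0$ and $\mathbb H_n\wto0$ in $L^{5/4}(Q)$. Suppose that $(\partial_t-k\Delta)\curl M_n=\curl\dv\mathbb H_n$ in the sense of distributions in $Q$. Then, for every $\chi\in L^\infty(Q)$,
\[
\chi\nabla M_n-\mathcal T_k(\chi\mathbb H_n)\to0\qquad\text{in }L^{6/5}(Q).
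\]
\end{lem}
\begin{proof}
The norm of this difference is at most $C\|\chi\|_{L^{30}(Q)}$, uniformly in $n$. We may therefore assume that $\chi\in C_0^\infty(Q)$. By the product rule,
\[
(\partial_t-k\Delta)(\chi\curl M_n)=\curl\dv(\chi\mathbb H_n)+e_n+\dv e_n',
\]
where $e_n,e_n'$ are supported in $\operatorname{supp}\chi$ and tend to zero weakly in $L^{6/5}$. The heat kernel and its gradient are integrable on $\R^3\times(0,T)$. Convolution with an integrable kernel is compact on $L^{6/5}$-functions with a fixed compact support. Hence
\[
\curl(\chi M_n)-(\partial_t-k\Delta)^{-1}\curl\dv(\chi\mathbb H_n)\to0,\qquad\dv(\chi M_n)\to0
\]
in $L^{6/5}(\R^3\times(0,T))$. Insert this into
\[
\nabla(\chi M_n)=\nabla(-\Delta)^{-1}(\curl\curl-\nabla\dv)(\chi M_n).
\]
The claim follows from $(-\Delta)^{-1}\curl\curl=\mathbb P$, the boundedness of the Riesz transforms, and $M_n\otimes\nabla\chi\to0$.
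\end{proof}

The next proposition uses neither the constitutive law \eqref{CH2} nor an energy inequality.

\begin{prop}[Absence of oscillations]\label{prop:comp}
Let $(v_n,\varphi_n)$ be bounded in $\mathfrak A$, let $(j_n)$ be bounded in $L^2(Q)$, and let $0\le h_n\to0$. Put $S_n=\mathcal S[v_n,\varphi_n]$, and suppose that \eqref{MB} and \eqref{CH1} hold with the stress $\Sigma_n$ given by \eqref{delay} for $h=h_n$. Then a subsequence satisfies \eqref{strong}, $j_n\wto j$ in $L^2(Q)$, and
\[
S_n\to S:=\mathcal S[v,\varphi],\qquad\nabla v_n\to\nabla v\qquad\text{in measure on }Q .
\]
The limit satisfies \eqref{MB} and \eqref{CH1} with $\Sigma=\eta(\varphi)S$.
\end{prop}
\begin{proof}
\textbf{Step 1: Subsequences.}
By \eqref{Sbound}, $S_n$ and $\Sigma_n$ are bounded in $L^\infty(0,T;L^2)$. By \eqref{MB}, Lemma~\ref{lem:AL} applies. We pass to a subsequence for which \eqref{strong} holds, $j_n\wto j$ and $\Sigma_n\wto\Sigma$ in $L^2(Q)$, the paths converge as in Lemma~\ref{lem:paths}, and $(\nabla v_n,S_n,\Sigma_n,j_n)$ generates a Young measure. The limit $(v,\varphi)\in\mathfrak A$ satisfies \eqref{MB} and \eqref{CH1} with $\Sigma$ and $j$. Put
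\[
w_n=v_n-v,\qquad g=\osc{\nabla w_n},\qquad r=\osc{S_n-S}.
\]
Both $g$ and $r$ lie in $L^2(Q)$. At this stage we do not know that $S$ is the weak limit of $S_n$.

\step{Step 2: The momentum balance bounds $g$ by $r$.}
Write $\rho_n=\rho(\varphi_n)$, $\rho=\rho(\varphi)$ and $\nu=\nu(\varphi)$. Fix $c\in\mathbb Q^3$ and a rational $k>0$, and let
\[
M_n=\rho_n(v_n-c)-\rho(v-c).
\]
In this step, $o(1)$ denotes a null sequence in $L^{6/5}(Q)$. By \eqref{strong}, $M_n=o(1)$ and
\[
\nabla M_n=\rho\nabla w_n+(\rho_n-\rho)\nabla v_n+(v_n-c)\otimes\nabla\rho_n-(v-c)\otimes\nabla\rho=\rho\nabla w_n+o(1).
\]
In particular, $\dv M_n=o(1)$. Equation \eqref{CH1} implies $\partial_t\rho_n+\dv(\rho_nv_n+J_n)=0$, and likewise for the limit. Together with \eqref{MB}, this gives $(\partial_t-k\Delta)\curl M_n=\curl\dv\mathbb H_n$ with
\[
\mathbb H_n=\mathbb F-\mathbb F_n+c\otimes(\rho_nv_n+J_n-\rho v-J)-2kDM_n .
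\]
The sequences $\nabla M_n$ and $\mathbb H_n$ are bounded in $L^{5/4}(Q)$, because $v_n$ and $\nabla\varphi_n$ are bounded in $L^{10/3}(Q)$. By \eqref{strong}, $\mathbb H_n=\mathbb H_n^0+o(1)$, where
\[
\mathbb H_n^0=2(\nu-k\rho)Dw_n+(\Sigma_n-\Sigma)-(v-c)\otimes(J_n-J)\wto0 .
\]
Thus Lemma~\ref{lem:lin} applies.

Let $\chi$ be the characteristic function of a measurable set $\Theta\subseteq Q$ on which $v$ is bounded. Then $(\chi\mathbb H_n^0)$ is bounded in $L^2(Q)$. Let $A_n$ be associated with this sequence by Lemma~\ref{lem:young}(c). We obtain $\chi\rho\nabla w_n=\mathcal T_kA_n+o(1)$, and Lemma~\ref{lem:young}(a) gives
\[
\int_\Theta\rho^2g^2\le\liminf_n\|\mathcal T_kA_n\|_{L^2(\R^4)}^2\le k^{-2}\int_\Theta\osc{\mathbb H_n^0}^2 .
\]
As $\Theta$ is arbitrary, we conclude that a.e.\ in $Q$
\[
k\rho\,g\le2|\nu-k\rho|\,g+\osc{\Sigma_n-\Sigma}+|v-c|\,\osc{J_n-J}.
\]
Outside one null set, all terms are finite and the inequality holds for all rational $(c,k)$. At such a point $(x,t)$ we let $c\to v(x,t)$ and $k\to\nu(x,t)/\rho(x,t)$. This gives $\nu g\le\osc{\Sigma_n-\Sigma}$. By parts (b), (d) and (a) of Lemma~\ref{lem:young},
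\begin{equation}\label{gr}
\nu_1g\le\osc{\Sigma_n-\eta(\varphi)S}=\osc{\eta(\varphi_n)S_n-\eta(\varphi)S}\le\eta_2r\qquad\text{a.e.\ in }Q .
\end{equation}

\step{Step 3: The stress law bounds $r$ by $g$.}
Put $u_n=S_n\circ X_n$, $u=S\circ X$, $G_n=\nabla v_n\circ X_n$ and $G=\nabla v\circ X$. Let $\Lambda=\eta_2+2R$, with $R=R(a)$ from \eqref{R}. We compare both $u_n$ and $u$ with $\mathcal U(\pi_n^a,G(a,\cdot),\bar S_0(a))$. By Lemma~\ref{lem:ode},
\[
|u_n-u|(a,t)\le\Lambda(a)\int_0^t|G_n-G|(a,\tau)\dd\tau+\epsilon_n(a),\qquad\epsilon_n\to0\text{ a.e.\ in }\Omega .
\]
Now let $A_n$ be associated with $(\nabla w_n)$ by Lemma~\ref{lem:young}(c). By Lemma~\ref{lem:flow}(b), both $G_n-G-A_n\circ X_n$ and $S\circ X_n-u$ tend to zero in $L^1(Q)$. Therefore
\[
|(S_n-S)\circ X_n|\le\Lambda\Big(T\int_0^t|A_n\circ X_n|^2\Big)^{1/2}+\epsilon_n',
\]
where $\epsilon_n'\to0$ in measure on $Q$. By Lemma~\ref{lem:flow}(c), $|A_n\circ X_n|^2\wto(g\circ X)^2$ in $L^1(Q)$. We apply parts (a) and (d) of Lemma~\ref{lem:young} on arbitrary measurable sets on which $\Lambda$ is bounded, and then use \eqref{gr}. This gives, for a.e.\ $(a,t)$,
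\[
(r\circ X)^2(a,t)\le T\Lambda(a)^2\int_0^t(g\circ X)^2(a,\tau)\dd\tau\le\frac{T\Lambda(a)^2\eta_2^2}{\nu_1^2}\int_0^t(r\circ X)^2(a,\tau)\dd\tau .
\]
For a.e.\ $a$, the number $\Lambda(a)$ is finite and $(r\circ X)^2(a,\cdot)$ is integrable. Gronwall's lemma yields $r=0$, and \eqref{gr} yields $g=0$. In particular, $\Sigma=\eta(\varphi)S$.
\end{proof}

\subsection{Limit passage $h\searrow0$}
Convergence in measure does not suffice to pass to the limit in the term $\Sigma:Dv$ of \eqref{EI}. To rule out concentrations we use an inequality opposite to \eqref{EI}.

\begin{lem}\label{lem:rev}
Let $(v,\varphi)\in\mathfrak A$ and $\mu\in L^2(0,T;H^1)$ satisfy \eqref{MB}--\eqref{CH2}, and let $I$ be an open interval with $\nabla\mu\in L^2(I;L^6)$. Write $\E_0(t)=\E_0(v(t),\varphi(t))$. Then there is a set $I_0\subseteq I$ of full measure such that
\[
\liminf_{I_0\ni t\searrow s}\frac{\E_0(t)-\E_0(s)}{t-s}\ge-\mathcal D(s)\qquad\text{for all }s\in I_0 .
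\]
\end{lem}
\begin{proof}
We have $\rho v+J\in L^2(I;L^3)$ and hence $\mathbb F\in L^1(I;L^2)$. By \eqref{MB} and \eqref{CH1}, the functions $\rho v$, $\rho$ and $\varphi$ belong to $W^{1,1}$ on $I$ with values in $V'$, $(W^{1,3/2})'$ and $(H^1)'$, respectively. Let $I_0$ be the set of times at which the following holds: these functions agree with their continuous representatives, they are differentiable with the derivatives given by the equations, $(v,\varphi,\mu)\in V\times H^2_{\vec n}\times H^1$, and \eqref{CH2} is satisfied.

Let $s<t$ in $I_0$, and let $\delta$ denote the increment from $s$ to $t$. Then
\[
\delta\big(\tfrac12\rho|v|^2\big)=\delta(\rho v)\cdot v(s)-\tfrac12\delta\rho\,|v(s)|^2+\tfrac12\rho(t)|\delta v|^2 .
\]
By the convexity of $W_\kappa$ and the inequality $\|\delta\varphi\|^2\le C\|\delta\varphi\|_*\|\nabla\delta\varphi\|$,
\[
\delta\int_\Omega\big(\tfrac12|\nabla\varphi|^2+W(\varphi)\big)\ge\int_\Omega\mu(s)\,\delta\varphi+\tfrac12\|\nabla\delta\varphi\|^2-\tfrac\kappa2\|\delta\varphi\|^2\ge\int_\Omega\mu(s)\,\delta\varphi-C\|\delta\varphi\|_*^2 .
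\]
Here $\|\delta\varphi\|_*=O(t-s)$, and $|v(s)|^2\in W^{1,3/2}(\Omega)$. So the lower limit in question is at least
\[
\int_\Omega\Big(\mathbb F:\nabla v-\tfrac12(\rho v+J)\cdot\nabla|v|^2+(\varphi v+j)\cdot\nabla\mu\Big)+\langle f,v\rangle,
\]
evaluated at $s$. The convective terms cancel pointwise, and the capillary terms cancel by \eqref{kort}. The remainder is $-\mathcal D(s)$.
\end{proof}

\begin{theorem}[Existence of weak solutions]\label{thm:main}
Let $T\in(0,\infty]$, and let Assumptions~\ref{A:data}--\ref{A:P} hold. Then system \eqref{sys} has a weak solution $(v,S,\varphi,\mu)$ in the sense of Definition~\ref{def:weak}. It has the following properties.
\begin{enumerate}
\item It is an energy-variational solution of type $\mathcal K\equiv0$ with $E=\E(v,S,\varphi)$ a.e.\ and $E(0)=\E(v_0,S_0,\varphi_0)$.
\item The stress belongs to $C([0,T);L^2(\Omega;\M))$ and satisfies \eqref{EVI} for all $0\le s<t<T$.
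\item If $P$ has a fixed closed effective domain and satisfies \eqref{Plip}, then \eqref{distr} holds with $\xi\in\partial P(x,\varphi,S)$ a.e. This applies to \eqref{proto} with a constant yield stress.
\end{enumerate}
\end{theorem}
\begin{proof}
By Propositions~\ref{prop:S} and~\ref{prop:EVS}, it suffices to construct a weak solution.

\step{Step 1: The equations.}
Let $(v_n,\varphi_n,\mu_n)$ be the solutions of Proposition~\ref{prop:ret} with delays $h_n\to0$. By Proposition~\ref{prop:comp}, a subsequence converges to a solution of \eqref{MB} and \eqref{CH1} with $\Sigma=\eta(\varphi)S$ and $S=\mathcal S[v,\varphi]$. We may assume that $\mu_n\wto\mu$ in $L^2(0,T;H^1)$. Then \eqref{CH2} holds by \eqref{strong} and maximal monotonicity. The limit $\mu$ inherits \eqref{RK} for every $K$. Hence Lemma~\ref{lem:rev} applies on countably many intervals that cover $(0,T)$ up to a null set. It remains to prove \eqref{EI}.

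\step{Step 2: A bound for the concentration of the stress.}
We keep the notation of the proof of Proposition~\ref{prop:comp}, and we assume that $\|\nabla w_n\|\wto\omega$ in $L^2(0,T)$. By the first estimate in \eqref{lip}, $|u|\le R$ and $|u_n|\le R+\eta_2\int_0^t|G_n-G|$. Therefore
\[
|u_n-u|\le\min\{|u_n-u|,2R\}+\eta_2\int_0^t|G_n-G| .
\]
Since $u_n\to u$ in measure, the minimum tends to zero in $L^2(Q)$. Let $o(1)$ now denote a null sequence in $L^2(0,T)$. Minkowski's inequality and Lemma~\ref{lem:flow}(b) give
\[
\|S_n(t)-S(t)\|\le\eta_2\int_0^t\|\nabla w_n\|+o(1)=\eta_2\int_0^t\omega+o(1).
\]
Translations are continuous on $L^2(Q)$, and $(\eta(\varphi_n)-\eta(\varphi))S\to0$ in $L^2(Q)$. Hence
\begin{equation}\label{conc}
\|\Sigma_n(t)-\Sigma(t)\|\le\eta_2^2\int_0^t\omega+o(1).
\end{equation}

\step{Step 3: The energy inequality.}
In \eqref{EI} for the $n$-th solution, substitute $v_n=v+w_n$ and $\Sigma_n=\Sigma+(\Sigma_n-\Sigma)$ in the dissipation. The terms that are linear in the differences vanish in the limit. The quadratic terms satisfy
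\[
\int_\Omega2\nu(\varphi_n)|Dw_n|^2+(\Sigma_n-\Sigma):Dw_n\ge\frac{\nu_1}2\|\nabla w_n\|^2-\frac1{2\nu_1}\|\Sigma_n-\Sigma\|^2 .
\]
By \eqref{strong}, \eqref{conc} and weak lower semicontinuity, we obtain
\begin{equation}\label{defect}
\E_0(v,\varphi)\Big|_s^t+\int_s^t\mathcal D+\frac{\nu_1}2\int_s^t\omega^2\le\frac{\eta_2^4}{2\nu_1}\int_s^t\Big(\int_0^\tau\omega\Big)^2\dd\tau
\end{equation}
for a.e.\ $s<t$ and for $s=0$. Divide by $t-s$ and let $t\searrow s$, where $s$ is a Lebesgue point of $\mathcal D$ and $\omega^2$. By Lemma~\ref{lem:rev}, the lower limit of the first two terms together is nonnegative for a.e.\ $s$. Hence
\[
\omega(s)\le\frac{\eta_2^2}{\nu_1}\int_0^s\omega\qquad\text{for a.e.\ }s,
\]
and $\omega=0$ by Gronwall's lemma. Now \eqref{defect} is \eqref{EI}.

\step{Step 4: General $T$ and $f$.}
Choose dyadic rationals $T_n\nearrow T$ with $T_n<T$, and delays $h_n\to0$ such that $h_n$ divides $T_1,\dots,T_n$. Apply Proposition~\ref{prop:ret} on $[0,T_n]$. On each fixed interval $[0,T_l]$, its bounds hold uniformly in $n\ge l$. Steps 1--3 therefore apply on every $[0,T_l]$, and a diagonal subsequence converges to a weak solution on $[0,T)$.
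\end{proof}

\begin{remark}[The single-phase model]\label{rem:single}
If $\varphi_0$ is constant, then $\varphi_0$ minimizes \eqref{min} in every step, by Jensen's inequality. The constructed solution thus has $\varphi\equiv\varphi_0$ and $\nabla\mu=0$. So Theorem~\ref{thm:main} also gives weak solutions of the model of \cite{EHM,EHL} without stress diffusion, for homogeneous Dirichlet data and every lower semicontinuous convex density $P:\M\to[0,\infty]$ with $P(0)=0$.
\end{remark}

\subsection{Limit passage to a degenerate mobility}
Proposition~\ref{prop:comp} needs only an $L^2$-bound on the flux. It can therefore be combined with the entropy method of Elliott and Garcke \cite{EG}, in the form used by Abels, Depner and Garcke \cite{ADG2} for Newtonian fluids.

\begin{theorem}[Degenerate mobility]\label{thm:deg}
Let Assumptions~\ref{A:data} and~\ref{A:P} hold, and let $W=W_{\rm dw}+I_{[-1,1]}$ with $W_{\rm dw}\in C^2(\R)$. Let $m\in C^1([-1,1])$ be positive on $(-1,1)$ with $m(\pm1)=0$. Define $\Phi:[-1,1]\to[0,\infty]$ by $\Phi''=1/m$ and $\Phi(0)=\Phi'(0)=0$. Assume that $\Phi(\varphi_0)\in L^1(\Omega)$, which is automatic for $m(y)=1-y^2$.

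Then there are $v,\varphi,\hat\jmath$ with the following properties on every interval $[0,T']$, $T'<T$. We have $(v,\varphi)\in\mathfrak A$ and $\hat\jmath\in L^2(Q)^3$. Equations \eqref{MB} and \eqref{CH1} hold with $j=\sqrt{m(\varphi)}\,\hat\jmath$, $\Sigma=\eta(\varphi)S$ and $S=\mathcal S[v,\varphi]$, so that Proposition~\ref{prop:S} applies to $S$. The flux satisfies
\begin{equation}\label{flux}
\int_Qj\cdot\zeta=\int_Q\big(-\Delta\varphi+W_{\rm dw}'(\varphi)\big)\dv\big(m(\varphi)\zeta\big)\qquad\text{for all }\zeta\in C_0^\infty(Q)^3 .
\end{equation}
The energy inequality \eqref{total}, with $|\hat\jmath|^2$ in place of $m(\varphi)|\nabla\mu|^2$, holds for $s=0$ and a.e.\ $t$. If the sets $Z(x,y)$ are uniformly bounded, as for \eqref{proto}, it also holds for a.e.\ $s<t$.
\end{theorem}
\begin{proof}
Let $(v_n,S_n,\varphi_n,\mu_n)$ be weak solutions for the mobility $m_n=m+1/n$, given by Theorem~\ref{thm:main}. By a diagonal argument it suffices to work on one interval $[0,T']$. Inequality \eqref{total} bounds the energies, and it bounds $\nabla v_n$ and $\hat\jmath_n=-\sqrt{m_n(\varphi_n)}\nabla\mu_n$ in $L^2(Q)$.

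Define $\Phi_n$ from $m_n$ in the same way as $\Phi$, so that $0\le\Phi_n\le\Phi$. The function $\beta_n=\mu_n+\Delta\varphi_n-W_{\rm dw}'(\varphi_n)$ vanishes outside $\{|\varphi_n|=1\}$. On that set, $\nabla\varphi_n$ and $\Delta\varphi_n$ vanish a.e. Testing \eqref{CH1} with $\Phi_n'(\varphi_n)$ thus gives
\[
\frac{\mathrm d}{\mathrm dt}\int_\Omega\Phi_n(\varphi_n)=\int_\Omega\mu_n\Delta\varphi_n=-\|\Delta\varphi_n\|^2+\int_\Omega W_{\rm dw}'(\varphi_n)\Delta\varphi_n .
\]
Hence $(v_n,\varphi_n)$ is bounded in $\mathfrak A$, and Proposition~\ref{prop:comp} applies with $h_n=0$. Along a subsequence, $\hat\jmath_n\wto\hat\jmath$ and $j_n\wto\sqrt{m(\varphi)}\,\hat\jmath$ in $L^2(Q)$, and $S_n\to S$ a.e.

We have $\|j_n+m(\varphi_n)\nabla\mu_n\|_{L^2(Q)}\le Cn^{-1/2}$ and $\beta_n\dv(m(\varphi_n)\zeta)=0$ a.e. So \eqref{flux} holds for the $n$-th solution up to an error of order $n^{-1/2}$. It passes to the limit because $\dv(m(\varphi_n)\zeta)$ converges strongly in $L^2(Q)$.

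The energy inequality for $s=0$ follows from \eqref{strong}, Fatou's lemma and weak lower semicontinuity. If the sets $Z(x,y)$ are uniformly bounded, then so are the functions $S_n$. The energies then converge at a.e.\ time, and the inequality holds for a.e.\ $s<t$.
\end{proof}

\end{document}
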